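\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PM}{P\!M}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Hamiltonian isotopies and the Poisson sigma model]
{Hamiltonian isotopies and the phase space of the Poisson sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Felder proved that the phase space of the Poisson sigma
model is the leaf space of a foliation, that it is a groupoid, and that
it is a symplectic groupoid for the target whenever it is smooth. We give
a short proof of this theorem for an arbitrary Poisson manifold, with the
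original regularity assumptions. Time-dependent Hamiltonians act on the
fields by symmetries, and these move any solution of the constraint to a
constant one. There the inverse function theorem yields a normal form for
the gauge orbits and the symplectic form at once.
\end{abstract}

\maketitle

\section{Introduction}\label{S-1}

Symplectic groupoids \cite{Ka}, \cite{W2} play for Poisson manifolds the
role that Lie groups play for Lie algebras. Cattaneo and Felder \cite{CF}
obtained them by reduction from a space of paths. Our approach to their
result is suggested by the linear case.

Suppose that the Poisson manifold is the dual $\g^*$ of a Lie algebra.
The paths are then pairs consisting of a connection $\eta$ on the unit
interval and a parallel $\g^*$-valued function $X$. One divides by gauge
transformations which are trivial at both ends. Those which are trivial
only at the left end are not divided out, but they preserve all the
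structure, and they can turn any connection into the zero connection.
So every local question about the reduction can be settled at a pair
with $\eta=0$ and $X$ constant.

For a Poisson manifold $(M,\alpha)$ of dimension $n$, the paths are the
solutions in $T^*M$ of the constraint $X'+\alpha(X)\eta=0$ of the Poisson
sigma model. The main theorem of \cite{CF} has three parts. The gauge
orbits of solutions are the leaves of a foliation of codimension $2n$;
the set $\G$ of orbits is a groupoid under composition of paths; and if
$\G$ is a manifold, it is a symplectic groupoid for $M$. These are
Theorems \ref{t-fol}, \ref{t-grp} and \ref{t-main} below.

In \cite{CF} the foliation is obtained by checking that the constraints
close on the Koszul bracket, solving a linear differential equation to
find the codimension, and applying the Frobenius theorem for Banach
manifolds. The last two steps are written out for domains in $\R^n$.
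The groupoid axioms need two further lemmas, in which gauge
transformations are built in coordinate patches. Crainic and Fernandes
\cite{CrF1}, \cite{CrF2} treated all Lie algebroids, using auxiliary
connections and an action of the Lie algebra of time-dependent sections;
see also \cite{CFM}. They also determined when $\G$ is smooth, a question
we do not address. Another way to the symplectic form \cite{MX},
\cite{BCO} starts from a Lie groupoid integrating $T^*M$, which must then
still be identified with the phase space.

We show here that the argument for $\g^*$ works for every $M$.
Time-dependent Hamiltonians replace the gauge transformations with a free
end. At a constant path, the derivative of the gauge action just
expresses that a function on the interval is the sum of its mean and of
the derivative of a function vanishing at the ends. This gives a chart,
and Cartan's formula shows that in this chart the symplectic form
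involves only $2n$ of the coordinates. The foliation, its codimension,
the equality of leaves and orbits, and the reduced form are all read off
from the chart. The groupoid axioms then follow from the single identity
\eqref{e-chasles}. The proof uses no connection, no bracket of 1-forms,
no involutivity and no Frobenius theorem. The Jacobi identity enters
once, through the fact that Hamiltonian flows preserve $\alpha$.

Several ingredients are known. The closest precedent is
Cattaneo's computation of the symplectic orthogonal of the space of
solutions \cite[Sect.~2]{C}. It uses a parallel transport along the path
which makes $\alpha$ constant, and our symmetry may be seen as a nonlinear
version of that transport. The group of paths behind the symmetry is used
by Duistermaat and Kolk \cite{DK} for Lie algebras and by Joshi and
Villatoro \cite{JV} for Lie algebroids. Related transformations of paths
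in $T^*M$ occur in \cite{LW}. Generating a given path by a time-dependent
section or Hamiltonian is a standard device \cite{CrF1}, \cite{CFM}. The
transversal in our chart is the local symplectic realization of Weinstein
\cite{W1} and Karasev \cite{Ka}; see also \cite{CM}. That
reparametrizations are gauge transformations was observed in \cite{CF},
and we compose paths with a cutoff function as in \cite{CrF1}. Our
contribution is the use of the symmetry to obtain the normal form
directly.

No result of these works is assumed. We use only calculus on Banach
manifolds \cite{L}: the inverse function theorem, the smooth dependence
of flows on initial values and parameters, and Cartan's formula
$L_\xi=\di\iota_\xi+\iota_\xi\di$.

Section \ref{S-2} contains the definitions. The symmetry and the normal
form are the subject of Sect.~\ref{S-3}, and the axioms of a symplectic
groupoid are verified in Sect.~\ref{S-4}. Two examples in
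Sect.~\ref{S-5} illustrate the method.

\section{Poisson sigma model}\label{S-2}

Let $M$ be a paracompact $n$-dimensional manifold with Poisson bivector
field $\alpha$. The components of $M$ can be treated separately, so we
take $M$ to be connected, hence second countable. Repeated indices are
summed. We regard $\alpha$ as a map $T^*M\to TM$, with
$(\alpha p)^i=\alpha^{ij}p_j$ and
$\{f,g\}=\langle\di f,\alpha\,\di g\rangle$. On a symplectic manifold our
sign convention is $\{f,g\}=\xi g$, where $\iota_\xi\omega=\di f$.
A prime denotes the derivative with respect to $u\in I=[0,1]$.

\subsection{Fields and constraint}
The space of fields $T^*\PM$ consists of the continuous paths
$c=(X,\eta):I\to T^*M$ whose base path $X$ is of class $C^1$. It has its
usual Banach manifold structure. An embedding of $M$ in $\R^N$ makes it a
submanifold of $C^1(I,\R^N)\times C^0(I,\R^N)$, so it is second countable.
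We recall that pointwise operations on paths are smooth: if $F(u,y)$ and
all its $y$-derivatives are of class $C^k$, then
$Y\mapsto F(\cdot,Y(\cdot))$ is a smooth map on $C^k$ paths.

Let $\Omega=\di x^i\wedge\di p_i$ be the canonical form on $T^*M$ and let
$\ev_u(c)=c(u)$. The 2-form
\[
\omega=\int_0^1\ev_u^*\Omega\;\di u
\]
on $T^*\PM$ is closed, and $\iota_\xi\omega=0$ implies $\xi=0$. We put
\[
l(c)=X(0),\qquad r(c)=X(1),\qquad C(c)=X'+\alpha(X)\eta,
\]
and denote by $\cC$ the set of solutions of the constraint $C(c)=0$. It
contains the constant paths $1_x=(x,0)$, $x\in M$.

\subsection{Gauge transformations}
For a $C^1$ map $u\mapsto\beta_u$ from $I$ to $\Omega^1(M)$, set
\[
H_\beta(c)=\int_0^1\langle b,C(c)\rangle\,\di u,
\qquad b(u)=\beta_u(X(u)).
\]
For the moment $\beta$ is not subject to boundary conditions.

\begin{lemma}\label{l-xi}
There is a unique smooth vector field $\xi_\beta$ on $T^*\PM$ with
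\begin{equation}\label{e-ham}
\iota_{\xi_\beta}\omega=\di H_\beta+l^*\beta_0-r^*\beta_1.
\end{equation}
In local coordinates it is given by
\begin{equation}\label{e-xi}
\xi_\beta X^i=-\alpha^{ij}b_j,\qquad
\xi_\beta\eta_i=b_i'+\partial_i\alpha^{jk}\eta_jb_k
-C^j\partial_i\beta_{u,j}.
\end{equation}
\end{lemma}

\begin{proof}
At the point $c(u)$, the vector \eqref{e-xi} is the cotangent lift of the
vector field $-\alpha\beta_u$ plus the vertical vector
$\partial_u\beta_u+\iota_{X'(u)}\di\beta_u$. So it is independent of the
coordinates and defines a smooth vector field. The derivative of $b_jC^j$
along a tangent vector $(\dot X,\dot\eta)$ is
\begin{multline*}
C^j\partial_i\beta_{u,j}\dot X^i
+b_j\bigl((\dot X^j)'+\partial_i\alpha^{jk}\dot X^i\eta_k
+\alpha^{jk}\dot\eta_k\bigr)\\
=(\xi_\beta X^i)\,\dot\eta_i-\dot X^i\,(\xi_\beta\eta_i)
+\langle b,\dot X\rangle'.
\end{multline*}
Integration over $I$ gives \eqref{e-ham}.
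\end{proof}

The {\em gauge vector fields} are the $\xi_\beta$ with
$\beta_0=\beta_1=0$. Their flows generate the gauge group $H$. The
{\em phase space} is $\G=\cC/H$; that $H$ preserves $\cC$ will follow
from Lemma \ref{l-C}. If all $\beta_u$ are supported in one compact set,
then $\xi_\beta$ is complete, because $X(u)$ follows the flow of
$-\alpha\beta_u$ and $\eta(u)$ then obeys an inhomogeneous linear
equation. The proof of Theorem \ref{t-fol} shows that these $\beta$
suffice to generate the orbits. Thus it does not matter whether
incomplete flows are admitted.

We shall need to extend covectors given along a path $X$. Choose
compactly supported functions $y^1,\dots,y^N$ on $M$ whose differentials
span $T^*M$ near $X(I)$. The bundle map $a\mapsto a_k\di y^k$ has a
smooth right inverse there. Hence every section of $X^*T^*M$ of class
$C^m$, $m=0,1$, has the form
\begin{equation}\label{e-ext}
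u\mapsto a_k(u)\,\di y^k(X(u)),\qquad a_k\in C^m(I).
\end{equation}
In particular, every $C^1$ section $b$ comes from some $\beta$, which
vanishes at the ends if $b$ does. For $c\in\cC$ the vector $\xi_\beta(c)$
depends only on $b$, and we also denote it by $\xi_b$.

\section{The phase space}\label{S-3}

\subsection{The action of time-dependent Hamiltonians}
Let $u\mapsto f_u$ be a continuous map from $I$ to $C^\infty(M)$, with
all supports in one compact set. Define the isotopy $\phi_u$ by
\[
\partial_u\phi_u=-(\alpha\,\di f_u)\circ\phi_u,\qquad\phi_0=\mathrm{id}.
\]
The maps $\phi_u^{\pm1}$ and all their derivatives along $M$ are $C^1$ in
$u$. By the Jacobi identity, Hamiltonian vector fields preserve $\alpha$.
Therefore
\begin{equation}\label{e-poisson}
\di\phi_u(x)\,\alpha(x)\,\di\phi_u(x)^*=\alpha(\phi_u(x)).
\end{equation}
We let $f$ act on fields, separately for each $u$, by
\begin{equation}\label{e-T}
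T_f(X,\eta)=\bigl(\phi_u(X),\
(\di\phi_u(X)^*)^{-1}\eta+\di f_u(\phi_u(X))\bigr).
\end{equation}
This is a diffeomorphism of $T^*\PM$, with $l\circ T_f=l$ and
$r\circ T_f=\phi_1\circ r$.

\begin{lemma}\label{l-T}
\
\begin{enumerate}
\item[(i)] $T_f$ preserves $\omega$ and $\cC$.
\item[(ii)] $T_f^*\xi_\beta=\xi_{\phi^*\beta}$, where
$(\phi^*\beta)_u=\phi_u^*\beta_u$. In particular, $T_f$ permutes the
gauge vector fields and maps $H$-orbits to $H$-orbits.
\item[(iii)] Every $c\in\cC$ equals $T_f1_x$ for some $f$ and $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For fixed $u$, the map \eqref{e-T} is a cotangent lift followed by a
translation by an exact 1-form. Both preserve $\Omega$, so $T_f$
preserves $\omega$. Moreover, by \eqref{e-poisson},
\[
C(T_fc)=(\di\phi_u\,X'-\alpha\,\di f_u)
+(\di\phi_u\,\alpha\eta+\alpha\,\di f_u)=\di\phi_u\,C(c).
\]

(ii) The last formula gives $H_\beta\circ T_f=H_{\phi^*\beta}$. So $T_f$
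pulls back the equation \eqref{e-ham} for $\beta$ to the same equation
for $\phi^*\beta$.

(iii) Write $\eta$ in the form \eqref{e-ext}, and take $f_u=a_k(u)y^k$
and $x=X(0)$. Then $\eta(u)=\di f_u(X(u))$, and the constraint says that
$X(u)=\phi_u(x)$.
\end{proof}

\subsection{The constraint manifold}

\begin{lemma}\label{l-C}
The set $\cC$ is a closed submanifold of $T^*\PM$, the maps
$l,r:\cC\to M$ are submersions, and every $\xi_\beta$ is tangent to
$\cC$.
\end{lemma}

\begin{proof}
Clearly $\cC$ is closed. By Lemma \ref{l-T}, the other assertions need
only be checked at a constant path $1_x$. In coordinates around $x$, the
map $c\mapsto(X(0),\eta,C(c))$ has at $1_x$ the invertible derivative
\[
(\dot X,\dot\eta)\mapsto
\bigl(\dot X(0),\,\dot\eta,\,\dot X'+\alpha(x)\dot\eta\bigr).
\]
So $\cC$ is a submanifold near $1_x$, with chart
$(X(0),\eta)\in\R^n\times C^0(I,\R^n)$. Its tangent space at $1_x$ is
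given by $\dot X'+\alpha(x)\dot\eta=0$. This space contains the vectors
$(v,0)$ with $v$ constant, so $\di l$ and $\di r$ are onto. It also
contains $\xi_\beta(1_x)=(-\alpha(x)b,\,b')$.
\end{proof}

The charts used in \cite{CF} record $X(0)$ and the parallel transport of
$\eta$ to $X(0)$. They define the same smooth structure: they are
restrictions of smooth maps on $T^*\PM$, and their inverses are smooth
by the smooth dependence of solutions of differential equations on
parameters.

From now on $\omega$ is restricted to $\cC$. Since $H_\beta$ vanishes
there, \eqref{e-ham} becomes
\begin{equation}\label{e-bdry}
\iota_{\xi_\beta}\omega=l^*\beta_0-r^*\beta_1.
\end{equation}
In particular, the gauge vector fields take values in the null spaces
$K_c\subset T_c\cC$ of $\omega$.

\subsection{The normal form}
Let $E$ be the Banach space of $C^1$ maps $I\to\R^n$ vanishing at $0$
and $1$.

\begin{theorem}\label{t-fol}
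Every point of $\cC$ has a neighborhood which is the image of a chart
$\Psi:Z\times B\to\cC$, with $Z\subset\R^{2n}$ open and $B\subset E$ an
open ball around $0$, such that
\begin{enumerate}
\item[(a)] each plaque $\Psi(\{z\}\times B)$ lies in one $H$-orbit;
\item[(b)] $\Psi^*\omega$ is the pull-back of a symplectic form
$\omega_Z$ on $Z$.
\end{enumerate}
These charts define a foliation of codimension $2n$. Its leaves are the
$H$-orbits, and its tangent spaces are
$K_c=\{\xi_b\mid b(0)=b(1)=0\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{l-T}, it suffices to construct $\Psi$ and to compute $K_c$
at a constant path $c=1_{x_0}$. Fix coordinates around $x_0$, and a
function $\chi$ with compact support in their domain and $\chi(x_0)=1$.
For $z=(x,p)$ near $z_0=(x_0,0)$, let $c_z$ be the solution with $X(0)=x$
and $\eta\equiv p$. For $b\in E$, let $\beta(b)_u=\chi\,b_i(u)\,\di x^i$.
We apply to $c_z$ the flow of the corresponding gauge vector field:
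\[
\Psi_s(z,b)=\exp(s\,\xi_{\beta(b)})\,c_z,\qquad\Psi=\Psi_1.
\]
This is smooth in $(s,z,b)$, and (a) holds by construction.

We have $\Psi(z,0)=c_z$ and $\Psi(z,sb)=\Psi_s(z,b)$. Hence, in the chart
$(X(0),\eta)$, the derivative of $\Psi$ at $(z_0,0)$ is
\[
(\dot x,\dot p,b)\mapsto(\dot x,\ \dot p+b').
\]
A continuous function on $I$ is in exactly one way the sum of a constant
and of the derivative of a function vanishing at both ends. So this map
is an isomorphism, and $\Psi$ is a chart on a small set $Z\times B$.

Now pull back $\omega$ by $(s,z,b)\mapsto\Psi_s(z,b)$. The result is
closed, and by \eqref{e-bdry} its contraction with $\partial/\partial s$
is zero. By Cartan's formula it is invariant under translations in $s$.
Thus $\Psi^*\omega=\Psi_0^*\omega$. As $\Psi_0(z,b)=c_z$, this form is
the pull-back of a closed form $\omega_Z$ on $Z$. The derivative of
$z\mapsto c_z$ at $z_0$ sends $(\dot x,\dot p)$ to
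$(\dot x-u\,\alpha(x_0)\dot p,\ \dot p)$. Integrating over $u$, we find
\begin{equation}\label{e-omegaZ}
\omega_Z(z_0)=\di x^i\wedge\di p_i
+\tfrac12\,\alpha^{ij}(x_0)\,\di p_i\wedge\di p_j.
\end{equation}
This is nondegenerate, so (b) holds after shrinking $Z$.

By (b), the spaces $K_c$ are the tangent spaces to the plaques. So the
charts define a foliation, and $K_{1_{x_0}}$ consists of the vectors
$\di\Psi(0,b)=\xi_b$, $b\in E$. Each orbit lies in a leaf, since the
gauge vector fields are tangent to $K$. Each leaf lies in an orbit by
(a), since any two of its points are joined by a finite chain of plaques.
\end{proof}

\section{The symplectic groupoid structure on the phase space}\label{S-4}

We recall the axioms, numbered as in \cite{CF}. The data are maps
$j:M\to\G$ and $l,r:\G\to M$, and a product $g\bullet h$ on the set
$\G_2$ of pairs with $r(g)=l(h)$. They form a {\em groupoid} if
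\begin{enumerate}
\item[(i)] $l(j(x))=r(j(x))=x$;
\item[(ii)] $l(g\bullet h)=l(g)$ and $r(g\bullet h)=r(h)$;
\item[(iii)] the elements $j(x)$ are left and right units;
\item[(iv)] every element has an inverse;
\item[(v)] the product is associative.
\end{enumerate}
A groupoid which is also a manifold with a symplectic form $\omega_\G$ is
a {\em symplectic groupoid} for $M$ if
\begin{enumerate}
\item[(vi)] product and inversion are smooth, $j$ is an embedding, and
$l,r$ are submersions;
\item[(vii)] $j(M)$ is Lagrangian;
\item[(viii)] $l$ is Poisson and $r$ is anti-Poisson;
\item[(ix)] the product pulls $\omega_\G$ back to
$\mathrm{pr}_1^*\omega_\G+\mathrm{pr}_2^*\omega_\G$ on $\G_2$;
\item[(x)] inversion is anti-Poisson.
\end{enumerate}

For the phase space we set $j(x)=[1_x]$. By \eqref{e-xi}, gauge
transformations fix $X(0)$ and $X(1)$. So $l$ and $r$ descend to $\G$,
and (i) holds.

\subsection{Reparametrizations}
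A smooth map $\tau:I\to I$, not necessarily monotone, defines a smooth
map
\[
R_\tau:\cC\to\cC,\qquad
R_\tau(X,\eta)=\bigl(X\circ\tau,\ \tau'\cdot(\eta\circ\tau)\bigr).
\]
It satisfies
\begin{equation}\label{e-R}
\di R_\tau(\xi_b)=\xi_{b\circ\tau},\qquad
R_\tau^*\omega=\int_{\tau(0)}^{\tau(1)}\ev_u^*\Omega\;\di u.
\end{equation}
The first formula is the chain rule applied to \eqref{e-xi}. The second
is a change of variables, since scaling the covectors by $\tau'(u)$
scales $\Omega$ by $\tau'(u)$.

\begin{lemma}\label{l-R}
For $c\in\cC$, the class $[R_\tau c]$ depends on $\tau$ only through
$\tau(0)$ and $\tau(1)$.
\end{lemma}

\begin{proof}
Let $\epsilon=\tau_1-\tau_0$ vanish at both ends, and put
$\tau_s=\tau_0+s\epsilon$ for $0\le s\le1$. Suppose first that $c$ is a
smooth path, and let $b=\epsilon\cdot(\eta\circ\tau_s)$. In coordinates,
the velocity of the curve $s\mapsto R_{\tau_s}c$ is $(-\alpha b,b')$.
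This equals $\xi_b$, because $\partial_i\alpha^{jk}\eta_j\eta_k=0$. So
the curve is tangent to the foliation.

Smooth paths are dense in $\cC$. Indeed, write $c=T_f1_x$ with
$f_u=a_k(u)y^k$, and approximate the $a_k$ uniformly by polynomials. The
resulting solutions converge to $c$ by continuous dependence.

Now let $c$ and $s_0$ be arbitrary. The map
$(s,\tilde c)\mapsto R_{\tau_s}\tilde c$ is continuous. For $s$ in an
interval around $s_0$ and $\tilde c$ near $c$, its values therefore lie
in one chart of Theorem \ref{t-fol}. Their $Z$-coordinate is independent
of $s$ for smooth $\tilde c$, hence also for $\tilde c=c$. Thus
$[R_{\tau_s}c]$ is locally constant in $s$.
\end{proof}

\subsection{Composition law and inverses}
Call a solution {\em flat} if $\eta$, and hence $X'$, vanishes at both
ends. If $c_1,c_2$ are flat and $r(c_1)=l(c_2)$, then
\[
(c_1c_2)(u)=
\begin{cases}
\bigl(X_1(2u),\,2\eta_1(2u)\bigr),&u\le\frac12,\\
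\bigl(X_2(2u-1),\,2\eta_2(2u-1)\bigr),&u\ge\frac12,
\end{cases}
\]
is again a flat solution.

\begin{theorem}\label{t-grp}
Every class in $\G$ has a flat representative. The formula
$[c_1]\bullet[c_2]=[c_1c_2]$, for flat representatives, gives a
well-defined product which makes $\G$ a groupoid. The inverse of $[c]$ is
$[R_{1-u}c]$.
\end{theorem}

\begin{proof}
Fix a smooth $\rho:I\to I$ equal to $0$ near $0$ and to $1$ near $1$.
Then $R_\rho c$ is flat, and it represents $[c]$ by Lemma \ref{l-R}. On
the manifold $\cC_2$ of all pairs of solutions with $r(c_1)=l(c_2)$,
define
\[
c_1*c_2=(R_\rho c_1)(R_\rho c_2).
\]
This is a smooth map $\cC_2\to\cC$: after embedding $M$ in $\R^N$, it is
the restriction of a bounded linear map. Let $c_1$ move along a gauge
flow, with velocity $\xi_b$. By \eqref{e-R}, $c_1*c_2$ then has velocity
$\xi_{\tilde b}$, where $\tilde b(u)=b(\rho(2u))$ for $u\le\frac12$ and
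$\tilde b(u)=0$ for $u\ge\frac12$. So $c_1*c_2$ stays in one leaf. The
same holds when $c_2$ moves. We may therefore define
$[c_1]\bullet[c_2]=[c_1*c_2]$, and (ii) is clear.

For $t_0,t_1\in I$, let $c|_{t_0}^{t_1}$ be the reparametrization of $c$
by $u\mapsto t_0+(t_1-t_0)u$. For $t_0,t_1,t_2\in I$, in any order, we
have $c|_{t_0}^{t_1}*c|_{t_1}^{t_2}=R_\tau c$ with the smooth map
\[
\tau(u)=
\begin{cases}
t_0+(t_1-t_0)\,\rho(2u),&u\le\frac12,\\
t_1+(t_2-t_1)\,\rho(2u-1),&u\ge\frac12.
\end{cases}
\]
Lemma \ref{l-R} then gives
\begin{equation}\label{e-chasles}
\bigl[c|_{t_0}^{t_1}\bigr]\bullet\bigl[c|_{t_1}^{t_2}\bigr]
=\bigl[c|_{t_0}^{t_2}\bigr].
\end{equation}

Note that $c|_0^1=c$, $c|_t^t=1_{X(t)}$ and $c|_1^0=R_{1-u}c$. So the
triples $(0,0,1)$ and $(0,1,1)$ give (iii), and the triples $(0,1,0)$ and
$(1,0,1)$ give (iv). Let $c_1,c_2,c_3$ be flat and composable. Cutting
$c=c_1c_2$ at $\frac12$ gives $[c_1]\bullet[c_2]=[c_1c_2]$. Cutting
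$c=(c_1c_2)c_3$ at $\frac14$ and $\frac12$ shows that both bracketings of
$[c_1]\bullet[c_2]\bullet[c_3]$ equal $[c]$, which is (v).
\end{proof}

\subsection{Symplectic structure}
The remaining axioms are proved under the hypothesis made in \cite{CF}.

\begin{assumption}\label{A}
The set $\G$ has the structure of a smooth manifold, not necessarily
Hausdorff, for which the projection $\pi:\cC\to\G$ is a smooth
submersion.
\end{assumption}

\begin{lemma}\label{l-red}
Under Assumption \ref{A}, $\G$ has dimension $2n$ and carries a unique
symplectic form $\omega_\G$ with $\pi^*\omega_\G=\omega$.
\end{lemma}

\begin{proof}
In a chart of Theorem \ref{t-fol} we have $\pi(\Psi(z,b))=q(z)$, where
$q:Z\to\G$ is a submersion. The fibers of $q$ are countable, by the usual
argument for foliations. Namely, include the chart in a countable atlas
of such charts. Since $E$ is separable, the intersection of a plaque with
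another chart has countably many components, and each of them lies in one
plaque of that chart. So only countably many plaques can be reached by
finite chains from a given one.

A submersion with countable fibers is a local diffeomorphism. After
shrinking $Z$, the form $\omega$ is therefore, on the chart, the
pull-back by $\pi$ of the symplectic form $q_*\omega_Z$. In particular,
each $c\in\pi^{-1}(g)$ induces a bilinear form on $T_g\G$, and this form
is locally constant in $c$. The fiber $\pi^{-1}(g)$ is a leaf, hence
connected. So the local forms $q_*\omega_Z$ agree and define $\omega_\G$.
\end{proof}

\begin{theorem}\label{t-main}
If Assumption \ref{A} holds, then $(\G,\omega_\G)$ satisfies axioms
{\rm(i)--(x)}, that is, it is a symplectic groupoid for $(M,\alpha)$.
\end{theorem}

\begin{proof}
Axioms (i)--(v) are Theorem \ref{t-grp}.

(vi) The structure maps are induced by the smooth maps $*$, $R_{1-u}$,
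$x\mapsto1_x$, $l$ and $r$. They are smooth because $\pi$ has local
sections. The maps $l,r$ are submersions by Lemma \ref{l-C}, and $j$ is
an embedding because it has the smooth left inverse $l$.

(vii) The form $\Omega$ vanishes on the zero section, so
$j^*\omega_\G=0$. Also $\dim\G=2n$.

(viii) Let $f,g\in C^\infty(M)$ and $\beta_u=(1-u)\,\di f$. By
\eqref{e-bdry}, $\iota_{\xi_\beta}\omega=\di(f\circ l)$. So $\xi_\beta$
projects to the Hamiltonian vector field of $f\circ l$ on $\G$, and
\eqref{e-xi} at $u=0$ gives
\[
\{f\circ l,g\circ l\}=\xi_\beta(g\circ l)
=-\langle\di g,\alpha\,\di f\rangle\circ l=\{f,g\}\circ l.
\]
For $\beta_u=-u\,\di f$ we have $\iota_{\xi_\beta}\omega=\di(f\circ r)$,
and \eqref{e-xi} at $u=1$ gives $\{f\circ r,g\circ r\}=-\{f,g\}\circ r$.

(ix) Split the integral defining $\omega$ at $u=\frac12$ and change
variables in each half, as in \eqref{e-R}. This shows that $*$ pulls
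$\omega$ back to $\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega$ on
$\cC_2$. Now pull back by local sections of $\cC_2\to\G_2$.

(x) By \eqref{e-R}, $R_{1-u}^*\omega=-\omega$. So inversion is a
diffeomorphism which changes the sign of $\omega_\G$.
\end{proof}

\section{Basic examples}\label{S-5}

\subsection{Constant Poisson structures}
For constant $\alpha$ on $\R^n$ the cutoff $\chi$ can be dropped. The
chart of Theorem \ref{t-fol} becomes the linear isomorphism
\[
\Psi:\R^{2n}\times E\to\cC,\qquad
\Psi(x,p,b)=\bigl(x-u\,\alpha p-\alpha b,\ p+b'\bigr).
\]
Thus $\G=\R^{2n}$, with coordinates $x=X(0)$ and $p=\int_0^1\eta\,\di u$,
and with the symplectic form \eqref{e-omegaZ}. The product is
\[
(x,p)\bullet(x-\alpha p,\tilde p)=(x,p+\tilde p).
\]
For general $M$, the derivative of $\Psi$ computed in the proof of
Theorem \ref{t-fol} is this example with the constant structure
$\alpha(x_0)$.

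\subsection{The dual of a Lie algebra}
Let $M=\g^*$, and let $G$ be a Lie group with Lie algebra $\g$. A
continuous path $f_u\in\g$ is a family of linear Hamiltonians. Their flow
is complete, so \eqref{e-T} makes sense although the supports are not
compact. If $h:I\to G$ solves $h^{-1}h'=f$ with $h(0)=e$, then
$\phi_u(x)=x\circ\Ad_{h(u)}$ and
\[
T_f(X,\eta)=\bigl(X\circ\Ad_h,\ \Ad_h^{-1}\eta+h^{-1}h'\bigr).
\]
These are the gauge transformations with a free right end described in
the introduction. In this case Lemma \ref{l-T}\,(iii) is the familiar
fact that every connection on an interval can be gauged to zero.

\end{document}
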